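# A short proof of Koszul duality between Higgs and Coulomb categories $\mathcal O$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Webster's theorem that the Koszul dual of category $\mathcal O$ for a Coulomb branch embeds in category $\mathcal O$ for the Higgs branch, and that the embedding is an equivalence for smooth hypertoric varieties and smooth quiver varieties of type ADE or affine type A. The proof uses no presentations by generators and relations and no case analysis. It removes Webster's hypothesis $(\dagger')$ and gives the equivalence for every quiver.

## 1. Introduction

### Setting

We work over $\mathbb C$. Let $G$ be a connected reductive group, $V$ a representation and $\xi$ a character of $G$. A *flavor* is an extension $1\to G\to\tilde G\xrightarrow{\nu}\mathbb C^\times\to1$ with an action of $\tilde G$ on $V$ extending that of $G$. We let $\tilde G$ act on $T^*V=V\oplus(V^*\otimes\nu^{-1})$.

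Fix maximal tori $T\subset\tilde T$, with Weyl group $W$. A cocharacter $\lambda$ of $\tilde T$ defines subspaces $V^\lambda\subset V^{\lambda\ge0}$ and Levi and parabolic subgroups $G_\lambda\subset P_\lambda$ of $G$. Let $\mathbb L$ be the set of cocharacters $\gamma$ with $\nu(\gamma)=1$. For $\gamma\in\mathbb L$ put
$$V_\gamma=V^{\gamma\ge0},\qquad \pi\colon X_\gamma=G\times^{P_\gamma}V_\gamma\to V,\qquad L_\gamma=\pi_*\mathbb C_{X_\gamma}.$$
We regard constructible complexes as complexes of D-modules.

**The Higgs side.** Let $\mu$ be the moment map and $\mathfrak M_0=\mu^{-1}(0)/\!\!/G$. Let $\mathcal N\subset\mu^{-1}(0)$ consist of the points whose image in $\mathfrak M_0$ has a limit as $t\to0$ in $\tilde G/G=\mathbb C^\times$. A point of $T^*V$ is *semistable* if some function of $G$-weight $\xi^k$, $k>0$, is nonzero there. A coherent D-module or complex is *unstable* if its singular support has no semistable point.

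Let $\mathcal D$ be the derived category of D-modules on the stack $V/G$. Let $\mathcal D_\xi$ be the quotient of its bounded coherent part by the unstable complexes. Its heart is the corresponding Serre quotient.

Choose a central cocharacter $\kappa$ of $\tilde G$ with $\nu(\kappa)>0$. Let $Z\subset GL(V)$ be the torus generated by $\kappa$ and the scalars. Let $p\mathcal O$ be the category of coherent strongly equivariant D-modules with singular support in $\mathcal N$ on which the vector fields of $Z$ act locally finitely. Its image in $\mathcal D_\xi$ is $\mathcal O_H$.

**The Coulomb side.** Let $\mathcal T=G((t))\times^{G[[t]]}V[[t]]$, a vector bundle over the affine Grassmannian $\mathrm{Gr}$. Let $\mathcal R\subset\mathcal T$ be the preimage of $V[[t]]\subset V((t))$. Let $\tilde G$ rotate the loop through $\nu^{-1}$. The quantized Coulomb branch [BFN] is
$$\mathcal A=H_\bullet^{\tilde G}(\mathcal R)/(\nu-1).$$
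Homology is always Borel–Moore homology. The algebra $\mathcal A$ contains $\Gamma=\mathbb C[\mathfrak t_1]^W$, where $\mathfrak t_1=\{\nu=1\}\subset\tilde{\mathfrak t}$.

A *weight module* is an $\mathcal A$-module $M=\bigoplus_{\gamma\in\mathbb L/W}M_\gamma$ whose generalized $\Gamma$-eigenspaces $M_\gamma$ are finite-dimensional. Extend $\xi$ to a rational linear function on $\tilde{\mathfrak t}$. Let $\mathcal O_C$ consist of the weight modules on whose weights $\xi$ is bounded above. Let $\mathcal O_C^{\rm fin}$ be the subcategory where the generalized eigenspaces of $\xi$ are also finite-dimensional.

The rotation by $\nu^{-1}$ absorbs the sign changes $(\phi,\xi)\mapsto(\phi^\circ,-\xi)$ of [W1].

### The theorem

Let $\mathrm{IC}$ be the sum of the distinct simple D-modules occurring as shifted summands of the $L_\gamma$, and put
$$E=\operatorname{Ext}^\bullet_{\mathcal D_\xi}(\mathrm{IC},\mathrm{IC}).$$
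Write $E^!$ for its quadratic dual. Write "nil" for finite-dimensional ungraded modules killed by all elements of large degree.

**Theorem.** *Let $G$, $V$, $\xi$ and the flavor be arbitrary.*

**(a)** *$E$ is nonnegatively graded, $E_0$ is semisimple, and the dg algebra computing $E$ is formal. There is an equivalence $\mathcal O_C\simeq E\text{-nil}$. If all semistable points of $\mu^{-1}(0)$ are stable, then $\mathcal O_C=\mathcal O_C^{\rm fin}$.*

**(b)** *There is an exact fully faithful functor $E^!\text{-nil}\to\mathcal O_H$, whose image is the Serre subcategory generated by $\mathrm{IC}$. It lifts to a fully faithful functor $\tilde{\mathcal O}_C^{\,!}\to\tilde{\mathcal O}_H$.*

**(c)** *Suppose that $G$ acts freely on $\mu^{-1}(0)^{ss}$, with quotient $\mathfrak M$, and that the Kirwan map $H_G^\bullet(\mathrm{pt})\to H^\bullet(\mathfrak M)$ is surjective. Then both functors are equivalences, for every flavor.*

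The Kirwan map is surjective for smooth hypertoric varieties [Ko] and for all smooth Nakajima quiver varieties [MN1, Theorem 1.2].

The graded lifts are those of [W1]:

- $\tilde{\mathcal O}_C$ is the category of finite-dimensional graded $E$-modules.
- $\tilde{\mathcal O}_C^{\,!}$ is the category of finite-dimensional graded $E^!$-modules, equivalently of linear perfect complexes of graded $E$-modules.
- $\tilde{\mathcal O}_H$ consists of the perfect complexes of graded $E$-modules whose realization in $\mathcal D_\xi$, given by formality, lies in $\mathcal O_H$.

With these definitions the substance of (b) and (c) lies in the ungraded statements. Section 7 compares our conventions with those of [W1]. It shows that some broader readings of Theorem A there are false in degenerate cases.

### Previous work and what is new

The duality was conjectured by Braden, Licata, Proudfoot and Webster [BLPW2], who proved the hypertoric case [BLPW1]. The only general proof I know is Webster's [W1]. It presents both sides by generators and relations, matches the presentations, and constructs a graded triangular basis. It obtains full faithfulness under a hypothesis $(\dagger')$ on simple D-modules, and the equivalence under a stronger hypothesis $(\dagger)$. The latter is checked for tori in [W1], and for types ADE and affine A in [W2]. For other quivers, [W1] notes that it would follow from an unpublished theorem of Baranovsky and Ginzburg.

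Our proof has four steps.

1. Section 3 computes the Coulomb side by fixed-point localization. This known shortcut is due to Nakajima, following Varagnolo–Vasserot [VV1]; see [W3]. We include a proof.
2. Section 4 replaces the triangular basis by an adjunction argument. The filtration is that of [W1, §2.6]; compare [MN2].
3. Section 5 replaces $(\dagger')$ by a lemma on extremal $G$-types. It adapts the zonotope argument of [SV, HS] from coherent sheaves to D-modules.
4. Section 6 replaces the case-by-case proofs of $(\dagger)$ by a count of traces, using the method of Etingof–Schedler [ES]. The use of characteristic cycles follows [W2]. For related triangularity results for quivers, see [VV2].

The arguments in steps 2–4, the removal of $(\dagger')$, and the generality of (c) are, to my knowledge, new. No result of [W1], [W2] or [W3] is used.

## 2. The Steinberg algebra

Put $X=\bigsqcup_{\gamma\in\mathbb L/W}X_\gamma$ and $S=\mathbb C[\mathfrak t]$, with fraction field $K$. By [CG, 8.6.7],
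$$A:=\bigoplus_{\gamma,\delta\in\mathbb L/W}\operatorname{Ext}^\bullet_{\mathcal D}(L_\gamma,L_\delta)=H^G_\bullet(X\times_VX).$$
Let $e_\gamma$ be the identity of $L_\gamma$. We compose so that $\operatorname{Hom}^\bullet(L,M):=\bigoplus_\gamma\operatorname{Hom}^\bullet(L_\gamma,M)$ is a left $A$-module. Exchanging the factors of $X\times_VX$ gives an $S^W$-linear anti-involution fixing each $e_\gamma$.

There are only finitely many distinct $L_\gamma$. By the decomposition theorem, $A$ is graded Morita equivalent to $\operatorname{Ext}^\bullet_{\mathcal D}(\mathrm{IC},\mathrm{IC})$. This algebra is nonnegatively graded and semisimple in degree zero.

Restriction to a fibre over $G/P_\gamma$ gives
$$e_\gamma A=H^T_\bullet(\pi^{-1}V_\gamma)^{W_\gamma},\tag{1}$$
where $W_\gamma$ is the stabilizer of $\gamma$. The variety $\pi^{-1}V_\gamma\subset X$ is paved by vector bundles over the orbits of a Borel subgroup of $P_\gamma$ in the varieties $G/P_\delta$. Its equivariant homology is therefore free over $S$, even, and spanned by algebraic classes. This has two consequences.

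**Formality.** The equivariant dg endomorphism algebra of $\pi_*\mathbb C$, for $\pi$ proper with smooth source, is formal if Frobenius acts on each $\operatorname{Ext}^i$ with pure weight $i$ [PV, Theorems A.1.1, B.1.1]. The paving gives this purity. Hence the thick subcategory of $\mathcal D$ generated by the $L_\gamma$ is
$$\langle L\rangle\simeq\operatorname{perf}(A),\qquad L_\gamma\mapsto Ae_\gamma,\tag{2}$$
where $A$ has zero differential.

**Matrices.** The fibres $V_\gamma\subset X$, $\gamma\in\mathbb L$, give a basis of $K\otimes_SH^T_\bullet(X)$. Right convolution represents $A$ by $W$-invariant $\mathbb L\times\mathbb L$ matrices over $K$. Under (1), taking row $\gamma$ is the pushforward
$$H^T_\bullet(\pi^{-1}V_\gamma)\to K\otimes_SH^T_\bullet(X).\tag{3}$$
This map is injective, because its source is free and $\pi^{-1}V_\gamma$ contains $X^T$.

We will also use the standard estimate for proper direct images. With $\Lambda_\gamma=(T^*V)^{\gamma\ge0}=V_\gamma\oplus V_\gamma^\perp$, it reads
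$$SS(L_\gamma)\subset G\Lambda_\gamma\cap\mu^{-1}(0)\subset\mathcal N.\tag{4}$$
Since $L_\gamma$ is $Z$-equivariant, $\mathrm{IC}$ lies in $p\mathcal O$.

Finally, let $\Psi_\gamma$ be the set of weights $\alpha$ of $T^*V\oplus\mathfrak g$ with $\alpha(\gamma)\ge0$. It determines $L_\gamma$. The set $\{\delta:\Psi_\delta=\Psi_\gamma\}$ consists of the lattice points of a rational polyhedron with recession cone
$$C_\gamma=\{\lambda\in\mathfrak t_{\mathbb R}:\alpha(\lambda)\ge0\text{ for all }\alpha\in\Psi_\gamma\}.$$
Call $\gamma$ *unsteady* if $\xi$ takes a positive value on $C_\gamma$. In that case $L_\gamma$ is unstable, by (4). Let $I\subset A$ be the ideal generated by the $e_\gamma$ with $\gamma$ unsteady.

## 3. The Coulomb side

**Proposition 1.** *Weight modules are equivalent to $A$-modules $M=\bigoplus e_\gamma M$ such that each $e_\gamma M$ is finite-dimensional with nilpotent action of $S^W_+$. Under this equivalence $M_\gamma=e_\gamma M$, and $\mathcal O_C$ corresponds to the modules killed by $I$.*

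*Proof.* Push a class $a\in\mathcal A$ forward to $\mathcal T$, restrict it to the zero section, and expand in fixed points of $\mathrm{Gr}$. This gives $\sum a_\lambda[t^\lambda]$ with $a_\lambda\in\mathbb C(\mathfrak t_1)$. By [BFN, §5], this is a homomorphism to difference operators, where $[t^\lambda]$ acts by $f(x)\mapsto f(x-\lambda)$. Therefore
$$a_{\gamma\delta}(y)=a_{\gamma-\delta}(\gamma+y),\qquad y\in\mathfrak t,$$
represents $\mathcal A$ by $W$-invariant $\mathbb L\times\mathbb L$ matrices over $K$. They have finitely many nonzero entries in each row and column.

Let $\hat S$ be the completion of $S$ at $0$, and put $\hat A=\hat S^W\otimes_{S^W}A$. The completion of $\Gamma$ at $\gamma$ is $\hat\Gamma_\gamma=\hat S^{W_\gamma}$. We claim that $f\otimes a\mapsto fe_\gamma a$, computed in matrices, is an isomorphism
$$\hat\Gamma_\gamma\otimes_\Gamma\mathcal A\xrightarrow{\ \sim\ }e_\gamma\hat A.\tag{5}$$

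The $\gamma$-fixed points in $V((t))$ and $G((t))$ are $t^\gamma V\cong V$ and $t^\gamma Gt^{-\gamma}\cong G$. Under these identifications, $t^{\gamma-\delta}\in\mathrm{Gr}$ has stabilizer $P_\delta$, and the fixed part of $t^{\gamma-\delta}V[[t]]$ is $V_\delta$. The Bruhat decomposition now gives
$$\mathrm{Gr}^\gamma=\bigsqcup_{\delta\in\mathbb L/W}G/P_\delta,\qquad\mathcal T^\gamma=X,\qquad\mathcal R^\gamma=\pi^{-1}V_\gamma.$$

Apply the localization theorem at $\gamma$ to the finite-dimensional approximations defining $H_\bullet(\mathcal R)$. It shows that pushforward is an isomorphism
$$\hat S\otimes_SH^T_\bullet(\pi^{-1}V_\gamma)\xrightarrow{\ \sim\ }\hat S\otimes_\Gamma\mathcal A.$$
By the excess intersection formula, row $\gamma$ of the image of $c$ is obtained by applying (3) to $\mathrm{eu}\cap c$. Here $\mathrm{eu}$ is the Euler class of the moving part of the approximation to $\mathcal T$ along $\mathrm{Gr}^\gamma$. It is invertible over $\hat S$.

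So taking row $\gamma$ identifies $\hat S\otimes_\Gamma\mathcal A$ with the $\hat S$-span of the image of (3). Taking $W_\gamma$-invariants and using (1) proves (5).

For a weight module $M$, (5) gives $e_\gamma\hat A\otimes_{\mathcal A}M=M_\gamma$. Hence $\hat A\otimes_{\mathcal A}M=M$ is an $\hat A$-module. Conversely, (5) shows that each block $e_\gamma ae_\delta$ lies in $\hat A$, so $\mathcal A$ acts on every $A$-module as in the statement. These constructions are mutually inverse.

The dimension of $e_\gamma M$ depends only on $\Psi_\gamma$. Thus the weights of $M$ are the lattice points of finitely many of the polyhedra of Section 2. The function $\xi$ is bounded above on them exactly when none is unsteady. ∎

## 4. The unsteady ideal

For a rational cocharacter $\lambda$ of $T$, consider
$$V/G\xleftarrow{\ p\ }V^{\lambda\ge0}/P_\lambda\xrightarrow{\ q\ }V^\lambda/G_\lambda.$$
The functor $\operatorname{Ind}_\lambda=p_*q^*$ has right adjoint $\operatorname{Res}_\lambda=q_*p^!$. A superscript $\lambda$ denotes objects defined for $(G_\lambda,V^\lambda)$. Put $\gamma^+=\gamma+n\lambda$, with $n$ large and divisible.

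**Lemma 2.**

1. *$\operatorname{Ind}_\lambda L^\lambda_\gamma=L_{\gamma^+}$.*
2. *$\operatorname{Res}_\lambda L_\gamma$ is a direct sum of shifts of the $L^\lambda_\delta$, one for each $\delta\in W_\lambda\backslash W\gamma$. The unit $L_\gamma^\lambda\to\operatorname{Res}_\lambda L_{\gamma^+}$ is the inclusion of the summand $\delta=\gamma^+$.*
3. *For each $\gamma$ there is a homogeneous $f\in S^W$ with $f(\lambda)\ne0$ and $fe_\gamma\in\sum_\delta Ae_{\delta^+}A$.*

*Proof.* Part 1 is base change.

For part 2, filter $p^!L_\gamma$ by the $P_\lambda$-orbits on $G/P_\gamma$. The stratum indexed by $\delta$ is $(V^{\lambda\ge0}\cap V_\delta)/(P_\lambda\cap P_\delta)$. It maps to $V_\delta^\lambda/(G_\lambda\cap P_\delta)$, and the fibres are affine spaces modulo unipotent groups. So it contributes an even shift of $L^\lambda_\delta$. The filtration splits because odd Ext groups vanish. For $L_{\gamma^+}$, the unit is the contribution of the closed orbit $P_\lambda/P_{\gamma^+}$.

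For part 3, work in $S\otimes_{S^W}A=H^T_\bullet(X\times_VX)$, localized at $\lambda$. The components of the $\lambda$-fixed locus of $X_\gamma$ are the varieties $X^\lambda_\delta$, $\delta\in W_\lambda\backslash W\gamma$. Each has embeddings $i$ into $X_\gamma$ and $j$ into $X_{\delta^+}$ over $V$, with invertible normal Euler classes $\mathrm{eu}_i$ and $\mathrm{eu}_j$. The localization and self-intersection formulas give
$$e_\gamma=\sum_\delta(i,i)_*\mathrm{eu}_i^{-1}=\sum_\delta\big((i,j)_*\mathrm{eu}_i^{-1}\big)*\big((j,i)_*\mathrm{eu}_j^{-1}\big).$$
Since $S$ is faithfully flat over $S^W$, the image of $e_\gamma$ in $A/\sum Ae_{\delta^+}A$ vanishes on localizing $S^W$ at $\lambda$. Its annihilator is homogeneous, which gives $f$. ∎

**Proposition 3.** *Each $Ie_\gamma$ lies in the triangulated category of dg $A$-modules generated by the $Ae_\delta$ with $\delta$ unsteady.*

*Proof.* Identify $\mathfrak t_{\mathbb R}$ with its dual by a rational $W$-invariant inner product. Let $\beta(\gamma)$ be the shortest vector of
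$$Q_\gamma=\xi+\mathbb R_{\ge0}\Psi_\gamma\subset\mathfrak t_{\mathbb R}.$$
Write $\beta=\beta(\gamma)=\xi+\sum a_\alpha\alpha$. Minimality gives $\beta\in C_\gamma$ and $a_\alpha\alpha(\beta)=0$, so $\xi(\beta)=|\beta|^2$. In particular, $\gamma$ is unsteady exactly when $\beta(\gamma)\ne0$.

List the orbits of nonzero vectors $\beta(\gamma)$ as $W\beta_1,\dots,W\beta_r$, in order of nonincreasing length. Let $I_j$ be generated by the $e_\gamma$ with $\beta(\gamma)$ in the first $j$ orbits. Then $I_0=0$ and $I_r=I$.

Fix $j$ and take $\lambda=\beta=\beta_j$. Call $\gamma$ *$\beta$-steady* if
$$\beta\in\xi+\mathbb R_{\ge0}\{\alpha\in\Psi_\gamma:\alpha(\beta)=0\}.$$
We need three facts.

- **(i)** If $\gamma$ is $\beta$-steady, then $\beta\in Q_\gamma$. So $\beta(\gamma)=\beta$ or $|\beta(\gamma)|<|\beta|$.
- **(ii)** We have $\langle\cdot,\beta\rangle\ge|\beta|^2$ on $Q_{\gamma^+}$. So $\beta(\gamma^+)=\beta$ if $\gamma$ is $\beta$-steady, and $|\beta(\gamma^+)|>|\beta|$ otherwise.
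- **(iii)** If $\beta(\gamma)=\beta$, then $L_\gamma=L_{\gamma^+}$, since $\beta\in C_\gamma$.

Let $\mathcal P$ be the additive category of finite sums of shifts of the $L_\gamma$, with morphisms taken modulo $I_{j-1}$. Define $\mathcal P'$ likewise from the $L^\beta_\gamma$, modulo the identities of those that are not $\beta$-steady.

By Lemma 2, (i) and (ii), the adjoint functors $\operatorname{Ind}$ and $\operatorname{Res}$ descend to $\mathcal P'$ and $\mathcal P$. There the unit is invertible. Indeed, if $\gamma$ and $w\gamma^+$ are both $\beta$-steady, then $\beta(w\gamma^+)=w\beta$, so $w\in W_\beta$ by (i).

The counit gives a map of $A$-modules
$$\epsilon\colon\operatorname{Hom}^\bullet_{\mathcal P}(L,\operatorname{Ind}\operatorname{Res}L_\gamma)\to\operatorname{Hom}^\bullet_{\mathcal P}(L,L_\gamma)=(A/I_{j-1})e_\gamma.$$
Its image consists of the morphisms that factor through an induced object. By (ii) and (iii), this is $(I_j/I_{j-1})e_\gamma$.

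We claim that $\epsilon$ is injective. Since the unit is invertible, every $e_{\delta^+}$ kills $\ker\epsilon$. By Lemma 2(3), each element of $\ker\epsilon$ is then killed by a homogeneous $f\in S^W$ with $f(\beta)\ne0$.

By the anti-involution and adjunction, the source of $\epsilon$ is, as an $S^W$-module, a sum of graded Hom spaces of $\mathcal P'$. The central torus of $G_\beta$ defined by $\beta$ acts trivially on $V^\beta$. Hence $S^{W_\beta}=S'[b]$, where $S'=\mathbb C[\mathfrak t/\mathbb C\beta]^{W_\beta}$ and $b=\langle\beta,\cdot\rangle$, and each of these Hom spaces has the form $H[b]$ for an $S'$-module $H$. Up to a scalar, $f$ is monic in $b$, so it acts injectively. This proves the claim.

Thus $(I_j/I_{j-1})e_\gamma$ is a finite sum of shifts of modules $Ae_\delta/I_{j-1}e_\delta$ with $\delta$ unsteady. Induction on $j$ finishes the proof. ∎

## 5. Full faithfulness

Call $M\in\mathcal D$ *negligible* if, for each irreducible representation $Y$ of $G$, the representation $Y\otimes\xi^k$ does not occur in $H^\bullet(M)$ for $k\gg0$.

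An unstable module $M$ is negligible. Indeed, $\bigoplus_{k\ge0}\operatorname{Hom}_G(Y\otimes\xi^k,\operatorname{gr}M)$ is finitely generated over the ring of semi-invariants, whose positive part acts nilpotently.

**Lemma 4.** *If $M\ne0$ is negligible, then $\operatorname{Res}_\lambda M\ne0$ for some $\lambda$ with $\xi(\lambda)>0$.*

*Proof.* Let $\Xi$ be the set of all $w(\chi+\rho)$, where $w\in W$ and $\chi$ is the highest weight of a $G$-type of $H^\bullet(M)$. Let $\varphi_1,\dots,\varphi_d$ be the $T$-weights of $V$, and put $\Sigma=\sum_i[0,1]\varphi_i$. Minimize
$$|z+s\xi-x|^2+e^{-s}\qquad\text{over }(x,z,s)\in\Xi\times\Sigma\times\mathbb R.$$
Negligibility says that only finitely many points of $\Xi$ lie within any given distance of the ray $\mathbb R_{\ge0}\xi$. So the sublevel sets are compact, and a minimizer exists.

Put $\lambda=z+s\xi-x$. Varying $s$ gives $2\xi(\lambda)=e^{-s}>0$. Varying $z$ shows that $z$ minimizes $\langle\lambda,\cdot\rangle$ on $\Sigma$. So $z=\sum a_i\varphi_i$, with $a_i=0$ when $\varphi_i(\lambda)>0$ and $a_i=1$ when $\varphi_i(\lambda)<0$.

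Let $\mathfrak e$ be the span of those generators $x_i,\partial_i$ of the Weyl algebra that have positive $\lambda$-weight. These operators commute, and their weights are $\operatorname{sgn}(\varphi_i(\lambda))\varphi_i$. If $\sigma$ is a weight of $\bigwedge^j\mathfrak e$ with $j>0$, then $z+\sigma\in\Sigma$ and $\sigma(\lambda)>0$. It follows that
$$x+\sigma\notin\Xi.\tag{6}$$
Otherwise $(x+\sigma,z+\sigma,s)$ would be another minimizer with the same $\lambda$, although $z+\sigma$ does not minimize $\lambda$ on $\Sigma$.

Replace $\lambda$ by a cocharacter with the same signs on $\xi$, the roots and the $\varphi_i$. Choose a Borel subgroup $T\subset B\subset P_\lambda$, with nilradical $\mathfrak n$. Up to shift, the complex underlying $\operatorname{Res}_\lambda M$ is the Koszul complex $C=\operatorname{Hom}(\bigwedge^\bullet\mathfrak e,M)$. As a complex of $B$-modules, $C$ has a finite filtration with subquotients $M\otimes\mathbb C_{-\sigma}[-j]$, for the weights $\sigma$ of $\bigwedge^j\mathfrak e$.

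By Kostant's theorem, the weight $x-\rho$ occurs in $H^\bullet(\mathfrak n,M\otimes\mathbb C_{-\sigma})$ exactly when $x+\sigma\in\Xi$. By (6), this happens for $j=0$ and for no other term. So $H^\bullet(\mathfrak n,C)\ne0$, and $C$ is not acyclic. ∎

**Lemma 5.** *If $\operatorname{Res}_\lambda M=0$ whenever $\xi(\lambda)>0$, then $\operatorname{Hom}^\bullet(U,M)=0$ for every negligible $U$.*

*Proof.* Let $\mathcal U\subset\mathcal D$ be generated under shifts, cones and direct sums by the objects $\operatorname{Ind}_\lambda N$ with $\xi(\lambda)>0$. We first show that its objects are negligible.

Let $N'$ be the direct image of $q^*N$ on $V/P_\lambda$. Its cohomology modules are external products of those of $N$ with the functions on $V^{\lambda>0}$ and the delta functions on $V^{\lambda<0}$. By strong equivariance $\lambda$ acts trivially on the first factor, so all their $\lambda$-weights are $\le0$.

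Compute $\operatorname{Ind}_\lambda N$ by the de Rham complex along $G/P_\lambda$. By Frobenius reciprocity, a $G$-type $Y$ can occur only if
$$\operatorname{Ext}^\bullet_{P_\lambda}\big(Y,\ \textstyle\bigwedge^\bullet(\mathfrak g/\mathfrak p_\lambda)^*\otimes H^\bullet(N')\big)\ne0.$$
This forces $Y$ to have a $\lambda$-weight at most $\sum\alpha(\lambda)$, summed over the roots positive on $\lambda$. The bound is independent of $N$, and there are only finitely many functors $\operatorname{Ind}_\lambda$. Hence every object of $\mathcal U$ is negligible.

The inclusion of $\mathcal U$ has a right adjoint. So there is a triangle $U'\to U\to U''$ with $U'\in\mathcal U$ and $U''\in\mathcal U^\perp$. The object $U''$ is negligible and is killed by each $\operatorname{Res}_\lambda$ with $\xi(\lambda)>0$. By Lemma 4, $U''=0$. Thus $U\in\mathcal U$, while $M\in\mathcal U^\perp$. ∎

**Proof of (a).** By Proposition 3, the dg module $(A/I)e_\gamma$ is perfect. Under (2) it corresponds to an object $\nabla_\gamma$, with a map $L_\gamma\to\nabla_\gamma$ whose cone is unstable.

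Let $\xi(\lambda)>0$. Every $\delta^+$ is then unsteady, so
$$\operatorname{Hom}^\bullet(L_\delta^\lambda,\operatorname{Res}_\lambda\nabla_\gamma)=e_{\delta^+}(A/I)e_\gamma=0.$$
But $\operatorname{Res}_\lambda\nabla_\gamma$ lies in $\langle L^\lambda\rangle$ by Lemma 2, so it is zero. By Lemma 5, morphisms into $\nabla_\gamma$ do not change on passing to $\mathcal D_\xi$.

Proposition 3 also gives $\operatorname{RHom}_A(Ie_\gamma,A/I)=0$. Thus restriction of scalars $\operatorname{perf}(A/I)\to\operatorname{perf}(A)$ is fully faithful. Together these facts give a fully faithful dg functor
$$\operatorname{perf}(A/I)\hookrightarrow\mathcal D_\xi,\qquad(A/I)e_\gamma\mapsto L_\gamma.\tag{7}$$
So $E$ is the quotient of $\operatorname{Ext}^\bullet_{\mathcal D}(\mathrm{IC},\mathrm{IC})$ that corresponds to $A/I$ under Morita equivalence, and its dg algebra is formal. Proposition 1 gives $\mathcal O_C\simeq E\text{-nil}$.

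Suppose that all semistable points of $\mu^{-1}(0)$ are stable. If $C_\gamma$ contains $\lambda\ne0$ with $\xi(\lambda)\ge0$, then $\Lambda_\gamma$ has no stable point. So $L_\gamma$ is unstable by (4), and $e_\gamma\in I$ by (7). Every polyhedron of weights that remains has bounded $\xi$-level sets. Hence $\mathcal O_C=\mathcal O_C^{\rm fin}$. ∎

**Proof of (b).** This is now a standard computation; compare [Sch]. Let $N$ be a finite-dimensional $E_0$-module. An $E^!$-module structure on $N$ is a map $\partial\colon N\to E_1\otimes_{E_0}N$ whose $E$-linear extension squares to zero. If this structure is nilpotent, then $(E\otimes_{E_0}N,\partial)$ is an iterated extension of summands of $E$.

The Hom complex between two such dg modules has no terms of negative degree. Its degree zero cocycles are the $E^!$-linear maps, and its degree one cocycles define extensions of $E^!$-modules. So $E^!\text{-nil}$ is the extension closure of the summands of $E$ in $\operatorname{perf}(E)$. By (7), this is the Serre subcategory of $\mathcal O_H$ generated by $\mathrm{IC}$.

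Finally, filter a minimal perfect complex of graded $E$-modules by the total degree of its generators. The subquotients are shifts of linear complexes, and they give the cohomology objects of its realization. So the realization lies in $\mathcal O_H$ exactly when the complex is linear. This gives the graded statement. ∎

## 6. Counting simple objects

Assume the hypotheses of (c). By the Hilbert–Mumford criterion for $(\tilde G,\nu)$, the variety $\mathcal N$ is covered by finitely many sets $G\cdot T^*_{V^{\lambda\ge0}}V\cap\mu^{-1}(0)$. Each is isotropic, being the image of the zero section under the cotangent correspondence of $G\times^{P_\lambda}V^{\lambda\ge0}\to V$. So objects of $p\mathcal O$ are holonomic and have finite length. It remains to show that every simple object of $\mathcal O_H$ is a summand of $\mathrm{IC}$.

### Fixed points

The smooth symplectic variety $\mathfrak M$ is projective over $\mathfrak M_0$ and carries an action of $\mathbb C^\times=\tilde G/G$. Let $F_\gamma\subset\mathfrak M$ be the image of $\mu^{-1}(0)^{ss}\cap(T^*V)^\gamma$. By freeness, the fixed locus is $\bigsqcup_{\gamma\in\mathbb L/W}F_\gamma$.

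The nonempty $F_\gamma$ are its connected components. To see this, note that $f\in H^\bullet_{\tilde G}(\mathrm{pt})$ restricts to $f(\gamma)$ at each point of $F_\gamma$, with the equivariant parameter set to $1$. So $W\gamma$ is constant on components. Conversely, Kirwan surjectivity and Leray–Hirsch show that $H^\bullet_{\tilde G}(\mathrm{pt})$ surjects onto $H^\bullet_{\mathbb C^\times}(\mathfrak M)$. By localization, these classes separate components. This is our only use of Kirwan surjectivity.

The set $\mathcal N^{ss}/G$ is the union of the attracting sets $F_\gamma^+$. These are irreducible. They have half the dimension of $\mathfrak M$, because the symplectic form pairs tangent weights $j$ and $-1-j$. Each $M\in\mathcal O_H$ therefore has a characteristic cycle
$$CC(M)=\sum_\gamma m_\gamma(M)\,[\overline{F_\gamma^+}].$$

**Lemma 6.** *If $F_\gamma\neq\emptyset$, then $L_\gamma$ has a shifted simple summand $M^\gamma$ with $m_\gamma(M^\gamma)>0$. Every other component $F_\delta$ with $m_\delta(M^\gamma)>0$ satisfies $\xi(\delta)>\xi(\gamma)$. In particular, the cycles $CC(M^\gamma)$ are linearly independent.*

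*Proof.* Let $z\in\mu^{-1}(0)^{ss}$ be fixed by $\delta\in\mathbb L$, and suppose $z\in g\Lambda_\gamma$. Put $h(t)=g\gamma(t)g^{-1}\delta(t)^{-1}\in G$. Then $z_0=\lim_{t\to0}h(t)z$ exists. For a function $f$ of weight $\xi^k$ with $f(z)\ne0$,
$$f(h(t)z)=t^{k\xi(\delta-\gamma)}f(z).$$
So $\xi(\delta)\ge\xi(\gamma)$.

If equality holds, then $z_0$ is semistable. Orbits in $\mu^{-1}(0)^{ss}$ are closed and free, so $z_0\in Gz$ and $h(t)$ converges in $G$. Since $g\gamma g^{-1}$ fixes $z_0$, we get $F_\delta=F_\gamma$. When $\delta=\gamma$, convergence of $h(t)$ means that $g\in P_\gamma$.

Now take $z=(v,p)$ fixed by $\gamma$, and let $\ell=\langle p,\cdot-v\rangle$. The critical points of $\ell\circ\pi$ in $\pi^{-1}(v)\subset X_\gamma$ are the cosets $gP_\gamma$ with $z\in g\Lambda_\gamma$. We have just seen that there is exactly one. The vanishing cycles of the constant sheaf at a critical point are nonzero, since the monodromy has Lefschetz number zero [AC]. By proper base change, $\phi_\ell(L_\gamma)_v\neq0$. Hence $z\in SS(L_\gamma)$ [KS, §8.6]. Choose $M^\gamma$ with $z\in SS(M^\gamma)$.

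The proper map $G\times^{P_\gamma}\Lambda_\gamma\to T^*V$ has a single point over $z$. So points of $G\Lambda_\gamma$ near $z$ are conjugate to points of $\Lambda_\gamma$ near $z$, and these have semistable $\gamma$-limits. By (4), the support of $M^\gamma$ near $[z]$ lies in $F_\gamma^+$. Thus $m_\gamma(M^\gamma)>0$. The claim about $\delta$ follows from (4) and the first two paragraphs. ∎

### A dominant flavor

Let $\tau(t)$ act by $1$ on $V$ and by $t^{-1}$ on $V^*$. Let $Z$ act symplectically on $T^*V$. Choose generators of $\mathbb C[\mathfrak M_0]$ of positive degree that are weight vectors for $Z$ and $\tau$.

The transformations $t^{\nu(\kappa)}\kappa(t)^2$ of $T^*V$ form a cocharacter of $Z$, and it contracts $\mathcal N/\!\!/G$ to $0$. Thus every generator not vanishing on $\mathcal N$ has negative weight for it. Perturb a multiple of it to a generic cocharacter $\eta$ of $Z$ with the same property. Generic means that $\mathfrak M^\eta=\mathfrak M^Z$ and that generators of $\eta$-weight zero are $Z$-invariant. Such generators have equal degrees in $V$ and $V^*$, hence positive $\tau$-weight.

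Consider the flavor $G\times\mathbb C^\times$ in which $\mathbb C^\times$ acts on $T^*V$ by $\eta^n\tau$, with $n\gg0$. Mark its objects with a prime. Then:

- $\mathcal N'$ is cut out by the generators of $\eta$-weight $\ge0$. So $\mathcal N\subset\mathcal N'$, and $\mathcal O_H$ is a Serre subcategory of $\mathcal O_H'$.
- The fixed locus in $\mathfrak M$ is $(\mathfrak M^Z)^\tau$. Let $c$ be its number of components.

**Lemma 7.** *$\mathcal O_H'$ has at most $c$ simple objects.*

*Proof.* **Step 1: simple objects give traces.** Let $D$ be the Weyl algebra and $\mu_q$ the quantum moment map. Put
$$\mathbf H=\big(D[s]/D[s](\mu_q-s\xi)(\mathfrak g)\big)^G,\qquad\mathbf B=\mathbf H^0\Big/\sum_{j>0}\mathbf H^{-j}\mathbf H^j,$$
where superscripts denote $\eta$-weights. This grading is inner, given by the vector field $h$ of $\eta$.

Let $M\in p\mathcal O'$ be simple and not unstable, and let $M_k$ be its space of $\xi^k$-semi-invariants. By freeness, $\operatorname{gr}M$ descends to a nonzero coherent sheaf on $\mathfrak M$. The character $\xi$ gives an ample line bundle, so $M_k\ne0$ for $k\gg0$.

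The functor $M\mapsto M_k$ is represented by a projective strongly equivariant D-module, whose opposite endomorphism algebra is $\mathbf H/(s-k)$. So $M_k$ is a simple module over this algebra, and it determines $M$.

Choose a good filtration of $M$ stable under $G$ and $h$. Then $\operatorname{gr}M_k$ is finitely generated over $\mathbb C[\mathfrak M_0]$, and the generators of weight $\ge0$ act nilpotently. Hence $M_k$ has a highest generalized $h$-eigenspace, of finite dimension. As in ordinary highest weight theory, this space is a simple $\mathbf B/(s-k)$-module that determines $M_k$.

Characters of distinct finite-dimensional simple modules are linearly independent. It therefore suffices to show that $HH_0(\mathbf B)=\mathbf B/[\mathbf B,\mathbf B]$ is a finitely generated $\mathbb C[s]$-module of rank at most $c$. Its fibre at $s=k$ then has dimension at most $c$ for all $k\gg0$.

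**Step 2: pass to Poisson traces.** Give $\mathbf B$ the Bernstein filtration, with $\deg s=2$. Let $R$ be the coordinate ring of the $\eta$-fixed subscheme of the family $\mathfrak M_s=\mu^{-1}(s\xi)/\!\!/G$. Then $\operatorname{gr}\mathbf B$ is a Poisson quotient of $R$. Hence $\operatorname{gr}HH_0(\mathbf B)$ is a quotient of $HP_0(R)=R/\{R,R\}$.

The scheme $\mathfrak M_0$ has finitely many symplectic leaves [KaS, Proposition 2.8]. So does $\mathfrak M_0^\eta$, because Hamiltonian fields of $\eta$-invariant functions span the tangent spaces to the fixed locus of each leaf. An affine Poisson scheme of finite type with finitely many leaves has finite-dimensional $HP_0$ [ES, Corollary 1.2, Remark 1.7].

By the graded Nakayama lemma, $HP_0(R)$ is thus finitely generated over $\mathbb C[s]$. Being graded, it has rank $\dim HP_0(\mathfrak M_1^\eta)$. So $HH_0(\mathbf B)$ is finitely generated, of at most this rank.

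**Step 3: compute the rank.** By hyperkähler rotation and the Kempf–Ness theorem (see [N, §§3–4]), $G$ acts freely on $\mu^{-1}(\xi)$, and $\mathfrak M_1$ is diffeomorphic to $\mathfrak M$, equivariantly for $\eta(S^1)$.

On a smooth affine symplectic variety of dimension $2r$, the map $f\mapsto f\omega^r$ identifies $HP_0$ with $H^{2r}$. So the rank is $\sum_Yb_{2r}(Y)$, where $Y$ runs over the components of $\mathfrak M^Z$ and $2r=\dim_{\mathbb C}Y$.

On $Y$, the element $\tau(t)^{-2}$ acts as the scalar $t$. Hence every point of $Y$ has a $\tau$-limit as $t\to\infty$, and each fixed component $F$ is projective. The symplectic form pairs $\tau$-weights $j$ and $-1-j$, so the stratum flowing to $F$ has codimension $r-\dim F$. The Białynicki-Birula decomposition gives
$$b_{2r}(Y)\le\sum_{F\subset Y}b_{2\dim F}(F)=\#\pi_0(Y^\tau).$$
Summing over $Y$ gives the bound $c$. ∎

**Proof of (c).** For the dominant flavor, Lemma 6 gives $c$ simple objects with linearly independent characteristic cycles. By Lemma 7, these are all the simple objects of $\mathcal O'_H$.

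The simple objects of $\mathcal O_H$ are among them, so their cycles are linearly independent too. These cycles lie in the span of the $[\overline{F^+_\gamma}]$ for the original flavor. So $\mathcal O_H$ has at most as many simple objects as there are components $F_\gamma$. Lemma 6 supplies that many distinct summands of $\mathrm{IC}$. Hence they are all the simple objects, and (c) follows from (b). ∎

## 7. Comparison of conventions

The statement of Theorem A in [W1] needs care at four points.

**Nongeneric $\xi$.** Webster uses $\mathcal O_C^{\rm fin}$. His proof identifies the ideal defining it with the ideal of unbounded chambers [W1, §2.12], which amounts to $\mathcal O_C^{\rm fin}=\mathcal O_C$. Part (a) proves this when semistable points are stable, and in particular in case (c).

Without this equality the duality can fail. Let $\mathbb C^\times$ scale $\mathbb C^3$, with $\xi=0$ and distinct flavor weights. Then $E^!$ is finite-dimensional, being a quotient of the zigzag algebra of type $A_4$. The quadratic dual for $\mathcal O_C^{\rm fin}$ is the path algebra of an oriented 2-cycle, which has uniserial modules of every length. So no exact fully faithful functor preserving simple objects exists.

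**The quotient.** We divide by unstable modules, following [MN2]. Webster divides by the modules with $M_k=0$ for $k\gg0$. For free actions these classes agree, by the descent argument in Lemma 7. In general his class is larger. Since our image is a Serre subcategory, our functor remains fully faithful in his quotient exactly when that quotient kills no further summand of $\mathrm{IC}$.

A summand can be killed. Take $G=GL_2$, $V=\operatorname{Sym}^3\mathbb C^2\otimes\det^{-1}$, $\xi=\det^{-2}$ and the trivial flavor. The open orbit is semistable, with stabilizer $S_3$, and $X_{(1,0)}\to V$ has degree three. The summand attached to the two-dimensional representation of $S_3$ has no semi-invariants.

**Regularity.** Some condition must exclude modules such as the one generated by $e^x$ on $V=\mathbb C$. Webster uses a filtration condition modelled on [BLPW2]. We require only local finiteness for the vector fields of $Z$. Every object in the image of our functor is represented by a regular holonomic module. So adding any condition satisfied by such modules leaves the theorem unchanged.

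**Smoothness.** As usual for quiver and hypertoric varieties, "smooth" means that $G$ acts freely on $\mu^{-1}(0)^{ss}$. Smoothness of the coarse quotient alone is not enough. For $\mathbb C^\times$ scaling $\mathbb C$, with $\xi=0$, the quotient is a point, but $\mathcal O_C^{\rm fin}=0$ and $\mathcal O_H\ne0$.
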